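\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{An elementary comparison of heights for variable-separated correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\hcrit}{h_{\mathrm{Crit}}}
\newcommand{\hweil}{h_{\mathrm{Weil}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Ingram proved that the critical height of a correspondence $g(y)=f(x)$ in normal form, with $\deg(g)<\deg(f)=d$, differs by a bounded amount from a weighted Weil height of its coefficients. We give a short proof which treats all places at once and replaces the Nullstellensatz by one product identity and the triangle inequality. The error term is explicit, and of size $O(d^5)$.
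\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d>e\geq 1$, and consider, to begin with over $\CC$, the plane curve $C$ given by $g(y)=f(x)$, where
\begin{equation}\label{eq:normal}
g(y)=y^e+b_{e-1}y^{e-1}+\cdots+b_1y,\qquad f(x)=x^d+a_{d-1}x^{d-1}+\cdots+a_1x.
\end{equation}
We regard $C$ as a \emph{correspondence}, or many-valued map $x\mapsto y$. Its orbits are the \emph{paths}, the sequences $x_0,x_1,\ldots$ with $g(x_{m+1})=f(x_m)$ for all $m$. A point $c$ is \emph{critical} if $f'(c)=0$, or if $g'(b)=0$ for some $(c,b)\in C$. Following Ingram~\cite{ingram}, we call $C$ \emph{postcritically constrained} (PCC) if every critical point is the start of some eventually periodic path. For $e=1$, this says that $f$ is postcritically finite.

Ingram showed that PCC correspondences are arithmetically scarce \cite[Theorem~1.1]{ingram}. We state his result with the constant that comes out of our proof,
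\[E_d=2d^4\log\big(d\cdot\operatorname{lcm}(1,\ldots,d)\big),\]
which is $O(d^5)$ by Chebyshev's estimate. All heights are absolute and logarithmic.

\begin{theorem}\label{th:heightbound}
If the complex correspondence \eqref{eq:normal} is PCC, then each $a_i$ and $b_j$ is algebraic, of height at most $dE_d$. Consequently, a bound on the degrees of the coefficients over $\QQ$ leaves only finitely many such correspondences.
\end{theorem}

Behind this lies the main theorem of that paper \cite[Theorem~1.2]{ingram}. It compares a weighted Weil height $\hweil(C)$ of the coefficients with a \emph{critical height} $\hcrit(C)$, which measures how fast the paths from critical points are forced to grow. Both definitions are recalled in Section~\ref{sec:global}. The purpose of this note is to give a simpler proof of the comparison.

\begin{theorem}\label{th:main}
Every correspondence of the form \eqref{eq:normal} over $\overline{\QQ}$ satisfies
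\[\big|\hcrit(C)-\hweil(C)\big|\leq E_d.\]
\end{theorem}

We keep Ingram's plan: at each place, find a large critical value and show that the resulting paths escape, and then sum over the places. The difficulty is in the first step. In \cite{ingram} one takes the critical points as parameters, shows that the critical values are forms in these with no non-trivial common zero, and applies the Nullstellensatz over $\mathbb{Z}[1/d!]$. Explicit constants then require an effective Nullstellensatz. For polynomials, this argument appears in \cite[Lemmas~7 and~8]{pcfpoly} and in the work of Favre and Gauthier~\cite{fg}, and Fraser and Ingram~\cite{fi} also rely on it.

Our substitute is Lemma~\ref{lem:critval}. If the critical values of a monic polynomial $p$ are small, then the discriminant of $p-1$ is bounded, and so $p'$ is bounded at some root $z$ of $p-1$. No critical point can be close to $z$, for the nearest one would then have critical value close to $1$. These two facts bound all the Taylor coefficients of $p$ at $z$. The middle step is a crude form, valid at every place, of Smale's mean value inequality~\cite{smale}.

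At particular places, sharper estimates are known by other methods. Over $\CC$, Novikov and Yakovenko \cite[Theorem~6]{ny} bound the diameter of the set of roots of a monic polynomial in terms of its critical values, independently of the degree, and the growth of critical escape rates goes back to Branner and Hubbard~\cite{bh}. Epstein~\cite{epstein} and Anderson~\cite{anderson} give sharp $\ell$-adic bounds for polynomials with bounded critical orbits, when $d$ is a power of the prime $\ell$ and when $\ell\geq d/2$, respectively. None of these results is needed here.

The rest of the argument also shrinks. The two inequalities of Lemma~\ref{lem:triangle} take the place of the Newton polygons and Rouch\'e's Theorem used in \cite{ingram}. There is no change of normal form, no separate archimedean argument, and no division into cases according to whether $f$ or $g$ is the larger. Finally, Galois invariance reduces the integral defining $\hcrit$ to a finite sum, so that no measure theory is required.

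\section{Polynomials and their critical values}\label{sec:poly}

In this section and the next, $k$ is an algebraically closed field of characteristic $0$ or greater than $d$, with a non-trivial absolute value $|\cdot|=|\cdot|_v$. An archimedean absolute value is assumed to extend the usual one on $\QQ$. Every error term will be a power of
\[\gamma=\gamma_v=\begin{cases} d & \text{if $v$ is archimedean,}\\ \max_{1\leq i\leq d}|i|^{-1} & \text{otherwise.}\end{cases}\]
We use only that $\gamma\geq 1$, that $|i/j|\leq\gamma$ for $1\leq i,j\leq d$, and that
\[|z_1+\cdots+z_r|\leq\gamma^m\max_i|z_i|\qquad\text{whenever }r\leq d^m.\]

Call a polynomial \emph{normalized} if it has the form $p(X)=X^n+p_{n-1}X^{n-1}+\cdots+p_1X$ with $1\leq n\leq d$. Its \emph{size} is
\[\|p\|=\max_{0<i<n}|p_i|^{1/(n-i)},\]
taken to be $0$ when $n=1$.

\begin{lemma}\label{lem:triangle}
If $p$ is normalized of degree $n$, then for all $z\in k$,
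\begin{align}
|p(z)|&\leq\gamma\,|z|\max\{|z|,\|p\|\}^{n-1},\label{eq:up}\\
|z|&\leq\gamma\max\{|p(z)|^{1/n},\|p\|\}.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:up}, bound each of the $n$ terms of $p(z)$. For \eqref{eq:down}, the right side of $z^n=p(z)-p_{n-1}z^{n-1}-\cdots-p_1z$ also has $n$ terms. Hence either $|z|^n\leq\gamma|p(z)|$, or $|z|^n\leq\gamma\|p\|^{n-i}|z|^i$ for some $0<i<n$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:critval}
Let $p$ be normalized of degree $n\geq 2$, and let $M=\max_{p'(c)=0}|p(c)|$. Then
\[\gamma^{-2n^2}\|p\|\leq M^{1/n}\leq\gamma^3\|p\|.\]
\end{lemma}

\begin{proof}
Write $p'(X)=n(X-c_1)\cdots(X-c_{n-1})$. The polynomial $Xp'(X)/n$ is normalized and has size at most $\gamma\|p\|$, so \eqref{eq:down} gives $|c_j|\leq\gamma^2\|p\|$. Then \eqref{eq:up} gives $M\leq\gamma^{2n+1}\|p\|^n$, and the upper bound follows.

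For the lower bound, it is enough to prove that
\begin{equation}\label{eq:claim}
M<\gamma^{-1}\quad\Longrightarrow\quad\|p\|\leq\gamma^{2n^2-1}.
\end{equation}
Indeed, applying \eqref{eq:claim} to $\beta^{-n}p(\beta X)$ shows that $\|p\|\leq\gamma^{2n^2-1}|\beta|$ whenever $|\beta|^n>\gamma M$. Since $|k^\times|$ is dense in the positive reals, we may let $|\beta|$ decrease to $(\gamma M)^{1/n}$.

Suppose, then, that $M<\gamma^{-1}$. By the triangle inequality,
\begin{equation}\label{eq:unit}
\gamma^{-1}\leq|p(c_j)-1|\leq\gamma\qquad\text{for all }j.
\end{equation}
Factoring $p(X)-1=(X-z_1)\cdots(X-z_n)$, we find that
\[\prod_{i=1}^{n}\prod_{j=1}^{n-1}|c_j-z_i|=\prod_{j=1}^{n-1}|p(c_j)-1|\leq\gamma^{n-1}.\]
So for one of the roots $z=z_i$, the differences $s_j=c_j-z$ satisfy $|s_1\cdots s_{n-1}|\leq\gamma$. They are non-zero, by \eqref{eq:unit}. Number them so that $\rho=|s_1|$ is the least of the $|s_j|$.

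Now consider the normalized polynomial $F(X)=p(z+X)-1=\sum_{i=1}^nA_iX^i$, whose derivative is
\[F'(X)=\pm n\,s_1\cdots s_{n-1}\prod_{j=1}^{n-1}\left(1-\frac{X}{s_j}\right).\]
In the last product, the coefficient of $X^{i-1}$ is a sum of at most $d^{i-1}$ terms, each of absolute value at most $\rho^{1-i}$. As $|n/i|\leq\gamma$, we obtain
\begin{equation}\label{eq:taylor}
|A_i|\leq\gamma^2(\gamma/\rho)^{i-1}\qquad(1\leq i\leq n).
\end{equation}
We use this twice. First, together with \eqref{eq:unit} it gives
\[\gamma^{-1}\leq|F(s_1)|\leq\gamma\max_i|A_i|\rho^i\leq\gamma^{n+2}\rho,\]
and so $\gamma/\rho\leq\gamma^{n+4}$. Second, putting this back into \eqref{eq:taylor} for $i<n$ gives
\[\|F\|\leq\gamma^N,\qquad\text{where } N=2+(n+4)(n-2).\]

It remains to undo the translation. Each root $\alpha$ of $p$ has $F(\alpha-z)=-1$, so $|\alpha-z|\leq\gamma^{N+1}$ by \eqref{eq:down}. One of these roots is $0$, and hence all of them satisfy $|\alpha|\leq\gamma^{N+2}$. Since $\pm p_i$ is a sum of at most $d^{n-i}$ products of $n-i$ roots, we have $\|p\|\leq\gamma^{N+3}$. This proves \eqref{eq:claim}, because $N+3=n^2+2n-3\leq 2n^2-1$.
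\end{proof}

\section{Local heights}\label{sec:local}

Let $C$ be a correspondence of the form \eqref{eq:normal} over $k$, and set
\[q=d/e,\qquad R=\max\{1,\|f\|,\|g\|^{1/q}\},\qquad\lambda(C,v)=\log R.\]
As in \cite{ingram}, the \emph{escape rate} of a path $P=(x_0,x_1,\ldots)$ is
\[G(P)=\lim_{m\to\infty}q^{-m}\log^+|x_m|.\]

\begin{lemma}\label{lem:escape}
This limit exists for every path $P$. Moreover, with $\theta=\gamma^{2d}$,
\begin{enumerate}
\item[(a)] $G(P)\leq\log\big(\theta\max\{|x_0|,R\}\big)$;
\item[(b)] if $|x_0|/\theta>R$, then $G(P)\geq\log(|x_0|/\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a monotone version of Tate's telescoping argument. If $g(y)=f(x)$, then \eqref{eq:down} for one polynomial, followed by \eqref{eq:up} for the other, gives
\begin{align*}
|y|&\leq\gamma\max\{|f(x)|^{1/e},R^q\}\leq\gamma^{2q}\max\{|x|,R\}^q,\\
|x|^q&\leq\gamma^q\max\{|g(y)|^{1/e},R^q\}\leq\gamma^{2q}\max\{|y|,R^q\}.
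\end{align*}
Since $d(q-1)=q(d-e)\geq q$, we have $\gamma^{2q}\leq\theta^{q-1}$. Therefore
\begin{align}
\theta\max\{|y|,R\}&\leq\big(\theta\max\{|x|,R\}\big)^q,\label{eq:stepup}\\
(|x|/\theta)^q&\leq\max\{|y|,R^q\}/\theta.\label{eq:stepdown}
\end{align}

By \eqref{eq:stepup}, the non-negative sequence $q^{-m}\log(\theta\max\{|x_m|,R\})$ is non-increasing. It differs from $q^{-m}\log^+|x_m|$ by at most $q^{-m}\log(\theta R)$, so the limit exists and (a) holds.

If $|x|/\theta>R$, then the maximum in \eqref{eq:stepdown} must be $|y|$, and so $|y|/\theta\geq(|x|/\theta)^q>R$. Under the hypothesis of (b), induction thus gives $|x_m|/\theta\geq(|x_0|/\theta)^{q^m}$ for all $m$, and (b) follows.
\end{proof}

Write $\Crit(C)$ for the set of critical points of $C$. The local critical height of \cite{ingram} is the infimum, over all ways of choosing one path from each critical point, of the largest escape rate among the chosen paths. The choices are independent of one another, so this is
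\[\Lambda(C,v)=\max_{c\in\Crit(C)}\ \inf_{P\text{ starting at }c}G(P).\]

\begin{lemma}\label{lem:mainlocal}
We have $|\Lambda(C,v)-\lambda(C,v)|\leq 2d^4\log\gamma$.
\end{lemma}

\begin{proof}
By the definition of $\Crit(C)$ and the surjectivity of $f$, the set $f(\Crit(C))$ consists exactly of the critical values of $f$ together with those of $g$. Note also that $R^d=\max\{1,\|f\|^d,\|g\|^e\}$.

For every $c\in\Crit(C)$, then, Lemma~\ref{lem:critval} gives $|f(c)|\leq\gamma^{3d}R^d$, and so $|c|\leq\gamma^4R$ by \eqref{eq:down}. Lemma~\ref{lem:escape}(a) yields
\[\Lambda(C,v)\leq\log R+(2d+4)\log\gamma,\]
which is stronger than the upper bound claimed.

For the lower bound we may assume that $R>\gamma^{2d^4}$, since $\Lambda(C,v)\geq 0$. In particular $R>1$, so $R^d=\|p\|^{\deg(p)}$ for some $p\in\{f,g\}$, necessarily of degree at least $2$. Lemma~\ref{lem:critval} provides a point $c\in\Crit(C)$ with
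\[|f(c)|\geq\gamma^{-2d^3}R^d.\]
Let $P=(c,x_1,x_2,\ldots)$ be any path from $c$. Either $|x_1|>R^q$, or else \eqref{eq:up} gives $|f(c)|=|g(x_1)|\leq\gamma|x_1|R^{d-q}$. Either way,
\[|x_1|/\theta\geq\gamma^{-B}R^q,\qquad\text{where }B=2d^3+2d+1.\]
Now $q-1\geq 1/(d-1)$ and $(d-1)B\leq 2d^4$, so our assumption implies $R^{q-1}>\gamma^B$. Hence $|x_1|/\theta>R$, and Lemma~\ref{lem:escape}(b) applies to the shifted path:
\[G(P)=q^{-1}G(x_1,x_2,\ldots)\geq\log R-q^{-1}B\log\gamma\geq\log R-2d^4\log\gamma.\]
Since $P$ was an arbitrary path from $c$, the same bound holds for $\Lambda(C,v)$.
\end{proof}

\section{Global heights}\label{sec:global}

Suppose now that the coefficients of $C$ lie in a number field $K$. For each place $v$ of $K$, put $n_v=[K_v:\QQ_v]/[K:\QQ]$, normalize $|\cdot|_v$ to restrict to a standard absolute value on $\QQ$, and extend it to $\overline{\QQ}$. Any two extensions differ by an element $\tau$ of $\operatorname{Gal}(\overline{\QQ}/K)$. Such an element permutes $\Crit(C)$, and carries the paths from $c$ bijectively to the paths from $\tau(c)$. So $\Lambda(C,v)$ does not depend on the extension, and we may set
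\[\hweil(C)=\sum_v n_v\lambda(C,v),\qquad\hcrit(C)=\sum_v n_v\Lambda(C,v).\]
For all but finitely many $v$ we have $R=\gamma=1$, so both sums are finite, the second by Lemma~\ref{lem:mainlocal}.

These are the heights of \cite[Section~4]{ingram}. The first is the weighted Weil height in which $a_i$ has weight $d-i$ and $b_j$ has weight $d(e-j)/e$. The second is defined there as the integral of $\Lambda(C,\cdot)$ over the absolute values of $\overline{\QQ}$, for a measure giving mass $n_v$ to the set of those above $v$. We have just seen that the integrand is constant on each of these sets, so the integral equals our sum.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The $n_v$ above a given place of $\QQ$ add up to $1$. Above a prime $\ell$, the number $\gamma_v$ is the largest power of $\ell$ not exceeding $d$. Lemma~\ref{lem:mainlocal} therefore gives
\[\big|\hcrit(C)-\hweil(C)\big|\leq 2d^4\sum_v n_v\log\gamma_v=2d^4\big(\log d+\log\operatorname{lcm}(1,\ldots,d)\big)=E_d.\qedhere\]
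\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heightbound}]
An eventually periodic path takes finitely many values, so its escape rate is $0$. Thus, if $C$ is PCC, then $\Lambda(C,v)=0$ for every absolute value $v$.

Suppose that some coefficient $a$ is transcendental. The field $\QQ(a)$ has a non-archimedean absolute value, trivial on $\QQ$, with $|a|>1$, and like any non-archimedean absolute value it extends to every larger field. Extend it to $\CC$. Then $\gamma=1$, and Lemma~\ref{lem:mainlocal} gives $\Lambda(C,v)=\lambda(C,v)>0$, a contradiction.

So the coefficients are algebraic, and hence so are the entries of all paths from critical points. It follows that $\hcrit(C)=0$, and Theorem~\ref{th:main} gives $\hweil(C)\leq E_d$. Each coefficient has absolute value at most $R^d$ at each place, and so has height at most $d\,\hweil(C)\leq dE_d$. The finiteness statement follows from Northcott's theorem that there are finitely many algebraic numbers of bounded degree and height.
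\end{proof}

\begin{remark}
The proofs in \cite{ingram} use a second normal form, $g(y)/e=f(x)/d$, with $f$ and $g$ as in \eqref{eq:normal}. The comparison holds for this form as well. If $\beta^{d-e}=d/e$, then dividing both coordinates by $\beta$ turns it into $\beta^{-e}g(\beta y)=\beta^{-d}f(\beta x)$, which has the form \eqref{eq:normal}. This preserves escape rates, and divides $\|f\|$ and $\|g\|$ by $|\beta|_v$. Hence $\hcrit$ is unchanged, while $\hweil$, formed from the coefficients of $f$ and $g$, moves by at most $\sum_v n_v\big|\log|\beta|_v\big|\leq 2\log d$.
\end{remark}

\end{document}
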